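\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pe}{\preccurlyeq}

\begin{document}

\title[One-parameter dimensions]{One-parameter dimensions for representations of partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60, 14L30}
\keywords{Representations of posets, number of parameters, Tits form}

\begin{abstract}
Drozd and Kubichka proved that the Tits form decides whether a finite poset has finitely many isomorphism classes of representations in a given dimension. We prove that, for every poset, it also decides whether these classes depend on at most one parameter. The corresponding criterion for $m$ parameters is false for every $m\ge3$; the case $m=2$ is left open. We also show that non-negativity of the form below a dimension gives no bound on the number of parameters of its indecomposable representations.
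\end{abstract}

\maketitle

\section{Preliminaries and the Main Theorem}\label{s1}

Fix an algebraically closed field $\Bbbk$ of any characteristic. For a finite poset $S$ put $\widehat S=S\sqcup\{0\}$. A \emph{dimension} is a function $d:\widehat S\to\mathbb N$. Dimensions are ordered coordinatewise, and $e_s$ $(s\in\widehat S)$ are the unit vectors. We write $d(B)=\sum_{s\in B}d(s)$, $|d|=d(\widehat S)$ and $\supp d=\{s\in S\mid d(s)\ne0\}$.

A \emph{representation} of $S$ is a finite dimensional space $V$ with subspaces $V(s)$ such that $V(t)\subseteq V(s)$ for $t\pe s$. As in \cite{nr,dk}, we describe representations by matrices. Let $V=\Bbbk^{d(0)}$, $P_s=\Bbbk^{d(s)}$ and $P=\bigoplus_{s\in S}P_s$. An \emph{element} of dimension $d$ is a matrix $M\in\El_d=\Hom(P,V)$, with blocks $M(s):P_s\to V$. The columns of $M(s)$ and the basis vectors of $P_s$ are said to have \emph{type} $s$. A morphism $M\to M'$ is a pair of linear maps $(g,h)$ with $gM=M'h$ and $h(P_s)\subseteq\bigoplus_{t\pe s}P'_t$. Let $A_d\subseteq\End P$ be the algebra defined by the last condition. Isomorphism classes are the orbits of $G_d=\GL(V)\times A_d^\times$.

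An element $M$ defines the representation $V_M(s)=\sum_{t\pe s}\im M(t)$. This functor is full and dense, and it kills only sums of the elements of dimensions $e_s$, $s\in S$ \cite[Proposition~1.1]{dk}. The Krull--Schmidt theorem holds on both sides. Hence two elements of equal dimension are isomorphic if and only if their representations are. A \emph{brick} is an element $M$ with $\End M=\Bbbk$.

Let an algebraic group $G$ act on a constructible set $X$, and let $X_n$ be the union of the $n$-dimensional orbits. The \emph{number of parameters}, or modality, of $X$ is
\begin{equation}\label{mod}
\mu(X)=\max_n(\dim X_n-n)=\dim\{(g,x)\mid gx=x\}-\dim G.
\end{equation}
By Rosenlicht's theorem it is also the least dimension of a constructible subset meeting all orbits. For a finite union it is the maximum over the parts. We use two standard consequences of the theorem on dimensions of fibres.
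\begin{itemize}
\item[(P1)] Let $f:C\to X$ and $f':C\to X'$ be morphisms to sets with group actions. If $f(C)$ meets every orbit, and the orbit of $f(c)$ depends only on that of $f'(c)$, then $\mu(X)\le\mu(X')$.
\item[(P2)] If a constructible set $C\subseteq X$ meets every orbit in dimension at most $n$, then $\mu(X)\ge\dim C-n$.
\end{itemize}
Put $\mu(d)=\mu(\El_d)$. Thus $d$ is of \emph{finite type} exactly when $\mu(d)=0$.

\begin{definition}
Put
\[
\langle x,y\rangle=x(0)y(0)+\sum_{t\pe s}x(s)y(t)-x(S)y(0),\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle .
\]
The \emph{Tits form} is $Q(x)=\langle x,x\rangle$. A \emph{packing} of $d$ is a finite, possibly empty, family of nonzero dimensions $x_i$ with $\sum x_i\le d$. Its \emph{value} is $\sum(1-Q(x_i))$. We denote the largest value of a packing of $d$ by $\tau(d)$.
\end{definition}

\begin{proposition}\label{lower}
$\mu(d)\ge\tau(d)$ for every dimension $d$.
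\end{proposition}
\begin{proof}
We have $Q(x)=\dim G_x-\dim\El_x$, and scalars act trivially. So $\mu(x)\ge1-Q(x)$ for $x\ne0$. Direct sum embeds $(\El_x)_n\times(\El_y)_{n'}$ in $\El_{x+y}$. By the Krull--Schmidt theorem, an orbit meets this set in finitely many products of orbits. Hence $\mu(x+y)\ge\mu(x)+\mu(y)$ by (P2).
\end{proof}

There are five kinds of \emph{critical dimensions}, all with $Q=0$. Writing $d(0)$ first, four of them are
\[
(2;1;1;1;1),\quad(3;1,1;1,1;1,1),\quad(4;2;1,1,1;1,1,1),\quad(6;3;2,2;1,1,1,1,1),
\]
supported on unions of mutually incomparable chains. The fifth is $(5;2,1,1,2;1,1,1,1)$, supported on a zigzag $a\prec b\succ c\prec e$ and a chain incomparable with it. Our starting point is the following result.

\begin{theorem}[Drozd--Kubichka {\cite[Theorem~1.6]{dk}}]\label{DK}
The conditions $\mu(d)=0$ and $\tau(d)=0$ are equivalent, and they hold if and only if there is no critical dimension $c\le d$. If they hold and $M\in\El_d$ is indecomposable, then $Q(d)=1$, $M$ is a brick, and its orbit is dense.
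\end{theorem}

It is natural to ask whether $\mu(d)=\tau(d)$ always. For a union of mutually incomparable chains this follows from Kac's theorem for quivers \cite{kac}; compare \cite{mwz,cb}. It is also true if $Q(x)\ge0$ for \emph{all} dimensions $x$. In that case $S$ is tame by Nazarova's theorem \cite{naz,sim}, so the indecomposables of each dimension have at most one parameter, and Theorem~\ref{DK} applies to the summands. A second natural question is whether Nazarova's theorem holds below a fixed dimension: does $Q(x)\ge0$ for all $x\le d$ imply that the indecomposables of dimension $d$ have at most one parameter?

\begin{theorem}[Main Theorem]\label{main}\leavevmode
\begin{enumerate}
\item For any finite poset $S$ and any dimension $d$, the following are equivalent:
\begin{enumerate}
\item $\mu(d)\le1$.
\item $\tau(d)\le1$.
\item $Q(x)\ge0$ for all dimensions $x\le d$, and there are no critical dimensions $c,c'$, equal or not, with $c+c'\le d$.
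\end{enumerate}
Consequently $\mu(d)=\tau(d)$ whenever $\mu(d)\le2$.
\item If $d\ne0$ satisfies these conditions, there are infinitely many non-isomorphic bricks of dimension $d$ if and only if $Q(d)=0$. The bricks then form a dense open subset of $\El_d$. The equivalence is false for indecomposables in place of bricks.
\item For every $m\ge3$ there are $S$ and $d$ with $\tau(d)=m<\mu(d)$. For every $k\ge3$ there are $S$ and $d$ with $\tau(d)=2k-2$ and $\mu(d)\ge3k-4$.
\item For every $k\ge1$ there are $S$ and $d$ such that $Q(x)\ge0$ for all dimensions $x\le d$, while the indecomposables of dimension $d$ have at least $k$ parameters.
\end{enumerate}
\end{theorem}

So both questions have negative answers. The equivalence of $\mu(d)\le m$ and $\tau(d)\le m$ holds for $m=0,1$ and fails for all $m\ge3$. We have not been able to decide the case $m=2$.

Like \cite{dk}, we use the derivation of Nazarova and Roiter \cite{nr}. We precede it by a reflection, which makes the passage from derived dimensions to the original ones linear. The two Tits forms can then be compared by an averaging argument, without a list of minimal dimensions.

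\section{Reflections and derivations}\label{s2}

The first lemma uses Pyasetskii's conormal argument \cite{py}.

\begin{lemma}\label{dual}
The numbers $\mu(d)$ and $\tau(d)$ do not change if the order of $S$ is reversed.
\end{lemma}
\begin{proof}
The form $Q$ does not change. Let $Y$ be the variety of pairs $(M,B)\in\El_d\times\Hom(V,P)$ such that $MB=0$ and $B(s)M(t)=0$ for $t\pe s$, where $B(s):V\to P_s$ are the blocks of $B$. The fibre of $Y$ over $M$ is the annihilator, under the trace pairing, of the image of
\[
\End V\times A_d\to\El_d,\qquad(g,h)\mapsto gM-Mh .
\]
The kernel of this map is $\End M$, in which the stabilizer of $M$ is open. So the dimension of the fibre is the codimension of the orbit of $M$, and $\dim Y=\dim\El_d+\mu(d)$. The map $(M,B)\mapsto(B^{\top},M^{\top})$ identifies $Y$ with the corresponding variety for the reversed order.
\end{proof}

For the rest of this section let $a$ be a maximal element of $S$. Put $d^-=d-d(a)e_a$ and $P^-=\bigoplus_{s\ne a}P_s$. We reverse the map $M(a)$, as in Drozd's reflections \cite{dr}, and consider the variety
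\[
\El_d^a=\{(M,\beta)\in\El_{d^-}\times\Hom(V,P_a)\mid \beta M(t)=0\text{ for }t\prec a\}
\]
with the natural action of $G_{d^-}\times\GL(P_a)$. The next lemma is an analogue of independence of orientation for quivers \cite{kac}.

\begin{lemma}\label{reflect}
$\mu(\El_d^a)=\mu(d)$.
\end{lemma}
\begin{proof}
We use the second formula in \eqref{mod}. Put $L=\Hom(P_a,\bigoplus_{t\prec a}P_t)$. An element of $G_d$ consists of $(g,h)\in G_{d^-}$, $h_a\in\GL(P_a)$ and $u\in L$. Fix $g,h,h_a$ and $M\in\El_{d^-}$ with $gM=Mh$. The matrix obtained by adjoining a block $X$ of type $a$ to $M$ is fixed by $(g,h,h_a,u)$ exactly when $(X,u)$ lies in the kernel of
\[
\Hom(P_a,V)\oplus L\to\Hom(P_a,V),\qquad (X,u)\mapsto gX-Xh_a-Mu .
\]
The dual of the cokernel consists of the $\beta$ such that $(M,\beta)$ lies in $\El^a_d$ and is fixed by $(g,h,h_a)$. The dimension of the kernel exceeds that of the cokernel by $\dim L$. Hence the dimensions of the two varieties of fixed pairs differ by $\dim L$, and so do the dimensions of the two groups.
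\end{proof}

\begin{definition}
Let $\Theta$ be the set of elements incomparable with $a$, and let $\Pi$ be the set of two-element antichains in $\Theta$. The \emph{derived poset} \cite{nr} is $S^a=(S\setminus\{a\})\cup\Pi$. Its elements are regarded as antichains of $S$, and $B\pe C$ means that every member of $B$ is $\pe$ some member of $C$. Define a linear map $x\mapsto x^*$ from dimensions of $S^a$ to dimensions of $S$ by
\[
e_s^*=e_s\quad(s\in\widehat S\setminus\{a\}),\qquad e_{\{b,c\}}^*=e_0+e_a+e_b+e_c .
\]
\end{definition}

\begin{proposition}\label{derive}
If $\Theta$ has width at most $2$, there is a dimension $d'$ of $S^a$ with $(d')^*\le d$ and $\mu(d')\ge\mu(d)$.
\end{proposition}
\begin{proof}
Let $(M,\beta)\in\El^a_d$ and $V'=\ker\beta$. The orbit of $(M,\beta)$ is determined by the isomorphism class of $(M,V')$, and $r=\dim V/V'\le d(a)$. The induced map $\overline M:P^-\to V/V'$ vanishes on $P_t$ for $t\prec a$, so it is an element for the poset $\Theta$.

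Since $\Theta$ is a union of two chains, its representations are sums of one-dimensional ones. We may therefore bring $\overline M$ to the following form. Each column has at most one nonzero entry. Each row is zero, or has a single nonzero entry $1$, or has two nonzero entries $1,-1$ in columns of incomparable types. There are finitely many such forms. Fix one of them, together with the subspace $V'$.

The space $P'=\ker\overline M$ has a basis consisting of vectors of two kinds:
\begin{itemize}
\item the basis vectors of $P^-$ that give zero columns, with their old types;
\item for each row with two nonzero entries, the sum of the two corresponding basis vectors. If these have types $b,c$, the sum gets type $\{b,c\}$.
\end{itemize}
Thus the restriction $N:P'\to V'$ of $M$ is an element for $S^a$. Its dimension $d'$ satisfies $(d')^*\le d$, since $d'(0)=d(0)-r$ and $d'(\Pi)\le r\le d(a)$. By Lemma~\ref{reflect} and (P1), it remains to show that the class of $N$ determines that of $(M,V')$.

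Every $h'\in A_{d'}^\times$ extends to some $h\in A_{d^-}^\times$. Indeed, $A_{d'}^\times$ is generated by diagonal matrices and by transvections $u\mapsto u+\lambda v$, where $u\ne v$ are basis vectors of $P'$ and the type of $v$ is $\pe$ that of $u$. To scale a basis vector of $P'$, scale its summands. To extend a transvection, add $\lambda$ times each summand of $v$ to one summand of $u$ of greater or equal type. This works because different basis vectors of $P'$ have no common summand.

Now let $M_1$ have the same form as $M$, with restriction $N_1$, and let $(g',h'):N\to N_1$ be an isomorphism. Extend $h'$ to $h$. The preimage of $V'$ under both $M$ and $M_1h$ is $P'$. So $v+Mu\mapsto g'v+M_1hu$ is well defined and injective on $V'+\im M$. Any extension of it to $g\in\GL(V)$ gives an isomorphism $(M,V')\to(M_1,V')$.
\end{proof}

\section{Dimensions with at most one parameter}\label{s3}

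In part (1) of the Main Theorem, (a)$\Rightarrow$(b) is Proposition~\ref{lower}. Conditions (b) and (c) are equivalent because, by Theorem~\ref{DK}, a nonzero dimension with $Q=0$ dominates a critical one. The last sentence of part (1) follows from the equivalence, Proposition~\ref{lower} and Theorem~\ref{DK}. Our task is to prove (b)$\Rightarrow$(a).

\begin{definition}
A dimension $x\ne0$ is \emph{tight} if $Q(x)\le0$ and $Q(y)>Q(x)$ for all nonzero dimensions $y<x$.
\end{definition}

Every $x\ne0$ with $Q(x)\le0$ dominates a tight $y$ with $Q(y)\le Q(x)$. So $\tau(d)$ is attained on a packing by tight dimensions. If $x$ is tight, then $x(0),x(S)>0$. The identity $Q(x-e_s)=Q(x)+1-(x,e_s)$ shows that $(x,e_s)\le0$ whenever $x(s)>0$. Let $C_s$ be the set of elements comparable with $s$ and different from it. Then these inequalities read
\begin{equation}\label{tight}
2x(0)\le x(S),\qquad 2x(s)+x(C_s)\le x(0)\quad(s\in\supp x).
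\end{equation}

\begin{lemma}\label{average}
Let $x$ be tight, and suppose $\tau(y)\le1$ for all $y<x$. Let $T,U\subseteq S$ both meet $\supp x$, with $t\prec u$ for all $t\in T$, $u\in U$. Then $x(T)+x(U)\le x(0)$.
\end{lemma}
\begin{proof}
Take $x(s)$ columns of each type $s$. Give a pair of distinct columns of types $s,t$ the weight $(e_s,e_t)\in\{0,1,2\}$. For a set $B$ of columns, let $w(B)$ be the total weight of the pairs in $B$. Put $n=x(0)-1$. By \eqref{tight} there are at least $2n+2$ columns, and the pairs containing a given column have total weight at most $n-1$.

Suppose the claim is false. Choose nonempty sets $T',U'$ of columns with types in $T,U$ respectively such that $|T'|+|U'|=n+2$, and a set $R$ of $n$ other columns. The weight bound gives $|T'|,|U'|\le n-1$. Thus $|T'|=k+2$ and $|U'|=n-k$ with $1\le k\le n-3$.

For a $k$-element subset $R'\subseteq R$, let $y$ be the dimension with columns $T'\cup R'$ and $y(0)=k+1$. Then $y<x$ and
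\[
Q(y)=w(T'\cup R')-(k^2-1).
\]
Let $\sigma$ be the total weight between $T'$ and $R$. Each column of $T'$ has weight at least $n-k$ towards $U'$. Therefore
\[
2w(T')+\sigma\le(k+2)(k-1),\qquad 2w(R)+\sigma\le n(n-1).
\]
The mean of $w(T'\cup R')$ over all $R'$ is consequently
\[
w(T')+\frac kn\,\sigma+\frac{k(k-1)}{n(n-1)}\,w(R)\le k^2-1-\frac{(n-k)(n-k-1)}{2n(n-1)}\,\sigma\le k^2-1 .
\]
So the mean of $Q(y)$ is at most $0$. But $Q(y)\ge0$, since $\tau(y)\le1$. Hence $Q(y)=0$ for every $R'$.

In the same way, $U'$ and any $(n-k-2)$-element subset $R''\subseteq R$ give a dimension $y'$ with $y'(0)=n-k-1$ and $Q(y')=0$. Choose $R'$ and $R''$ disjoint. Then $y+y'<x$ and $\tau(y+y')\ge2$, a contradiction.
\end{proof}

\begin{lemma}\label{lift}
Let $a\in S$ be maximal, and let $d'$ be a dimension of $S^a$ with $(d')^*\le d$. If $\tau(d')\ge2$, then $\tau(d)\ge2$.
\end{lemma}
\begin{proof}
Consider the families $(x_i)$ of nonzero dimensions of $S^a$ with $\sum(1-Q(x_i))\ge2$ and $\sum x_i^*\le d$. Choose one for which $\sum|x_i^*|$ is least. It suffices to prove $Q(x^*)\le Q(x)$ for each member $x$.

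By minimality, $x$ is tight and $\tau(y)\le1$ for all $y<x$. In particular $Q(x-e_s)\ge0$, that is, $(x,e_s)\le Q(x)+1$, whenever $x(s)>0$. Hence
\[
2Q(x)=\sum_s x(s)(x,e_s)\le|x|\,(Q(x)+1).
\]
Since $|x|\ge6$ by \eqref{tight}, it follows that $Q(x)\ge-1$.

\smallskip
\emph{Claim. If $p=\{b,c\}\in\Pi\cap\supp x$, then no element of $\supp x$ lies below both $b$ and $c$.}

Let $T=\{s\in S^a\mid s\pe b\text{ and }s\pe c\}$ and $U=\{s\in S^a\mid b\pe s\text{ or }c\pe s\}$. Then $p\in U$, and all of $T$ lies strictly below all of $U$. Suppose $t\in T\cap\supp x$, and put $v=e_b+e_c-e_p-e_t$. Then $x+v$ is a nonzero dimension, $Q(v)=1$, and $v^*=-e_0-e_a-e_t^*$. Minimality gives $Q(x+v)>Q(x)$, that is, $(x,e_t)\le(x,e_b+e_c-e_p)$.

Writing $[\,\cdot\,]$ for the indicator of a condition, we have for $s\in S^a$
\[
(e_s,e_b+e_c-e_p)=\big([s\pe b]+[s\pe c]-[s\pe p]\big)+[s\in U].
\]
The expression in parentheses is at most $[s\in T]$, and it equals $-1$ for $s=p$. Together with Lemma~\ref{average} this yields
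\begin{equation}\label{exch}
(x,e_t)\le x(T)+x(U)-x(0)-1\le-1\qquad(t\in T\cap\supp x).
\end{equation}
The terms of $\sum_s x(s)(x,e_s)$ are non-positive and their sum is at least $-2$. So $x(T)\le2$. On the other hand $(x,e_t)\ge2+x(U)-x(0)$, so \eqref{exch} gives $x(T)\ge3$. This proves the claim.

\smallskip
We finish by checking that $(e_s^*,e_t^*)\le(e_s,e_t)$ for $s,t\in\{0\}\cup\supp x$. Equality holds if neither lies in $\Pi$. Let $p=\{b,c\}\in\supp x$. Then $(e_p^*,e_0)=-1=(e_p,e_0)$ and $(e_p^*,e_a)=1$. Three cases remain.
\begin{itemize}
\item If $t\prec a$ in $S$, then $(e_p^*,e_t)=[t\pe b]+[t\pe c]$. By the claim this equals $(e_p,e_t)$.
\item If $t\in\Theta$, then $(e_p^*,e_t)=(e_b+e_c,e_t)-1\le1$. Equality requires that $t\in p$, or that $t$ lie above both $b$ and $c$ or below both. In these cases $(e_p,e_t)=1$.
\item If $q=\{b',c'\}\in\Pi$, then $(e_p^*,e_q^*)=\sigma-2$, where $\sigma=(e_b+e_c,e_{b'}+e_{c'})\le4$. For $q=p$ this gives $2=(e_p,e_p)$. For $q\ne p$, the equality $\sigma=4$ means that one of $p,q$ lies below both members of the other, which the claim excludes. If $\sigma=3$, then $p$ and $q$ are comparable, so $(e_p,e_q)=1$.\qedhere
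\end{itemize}
\end{proof}

An element of $S$ is \emph{isolated} if it is comparable with no other element. The induction will end in the following situation.

\begin{lemma}\label{isolated}
Let $z\in S$ be isolated, with $d(z)=1$. If $Q(x)\ge0$ for all $x\le d$, then $\mu(d)\le1$.
\end{lemma}
\begin{proof}
Put $d^\circ=d-e_z$. For $x\le d^\circ$ we have
\begin{equation}\label{iso}
Q(x)=Q(x+e_z)+x(0)-1\ge x(0)-1 .
\end{equation}
So no critical dimension lies below $d^\circ$. By Theorem~\ref{DK}, an indecomposable element of dimension $x\le d^\circ$ has a dense orbit and satisfies $Q(x)=1$. By \eqref{iso} it has $x(0)\le2$. Call it \emph{planar} if $x(0)=2$.

\smallskip
\emph{Claim. Let $X,X'$ be planar indecomposables of dimensions $x,x'$ with $x+x'\le d^\circ$. Then there is a nonzero morphism $V_X\to V_{X'}$ or $V_{X'}\to V_X$.}

Write $x[s]=\sum_{t\pe s}x(t)$. Since the orbit of $X'$ is dense, $\dim V_{X'}(s)=\min(2,x'[s])$. A linear map is a morphism $V_X\to V_{X'}$ if it sends each column of type $s$ into $V_{X'}(s)$. If the claim fails, counting these linear conditions gives
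\begin{equation}\label{count}
\sum_s x(s)\max(0,2-x'[s])\ge4,\qquad \sum_s x'(s)\max(0,2-x[s])\ge4 .
\end{equation}
Obtain $y$ from $x$ by deleting all columns of the types $s$ with $x'[s]\ge3$. Obtain $y'$ from $x'$ by deleting those with $x[s]\ge3$. Then \eqref{count} gives
\[
\langle y',y\rangle=4-\sum_s y'(s)\,(2-y[s])\le0,
\]
and every term of this sum is non-negative.

Let $k$ be the number of deleted minimal elements of $\supp x$. The deleted types form an upper set, which by \eqref{count} is not the whole support. The support has at most three minimal elements, as $x$ dominates no critical dimension. Hence $k\le2$.

Delete the columns one at a time, from the top down. At each step,
\[
Q(u-e_s)-Q(u)=3-2u(s)-u(C_s)\le1 .
\]
Equality is possible only for the last column of a minimal element of $\supp x$. Thus $Q(y)\le1+k$.

If $k>0$, let $s$ be a deleted minimal element. For $t\pe s$ we have $x[t]\le x(s)\le2$, because $X$ is indecomposable. So $y'(t)=x'(t)$, while $y[t]=0$. Since $x'[s]\ge3$, we get $\langle y',y\rangle\le4-6=-2$.

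In all cases $Q(y)+\langle y',y\rangle\le1$. Symmetrically $Q(y')+\langle y,y'\rangle\le1$. Hence $Q(y+y')\le2$, whereas \eqref{iso} gives $Q(y+y')\ge3$. The claim follows.

\smallskip
An element of dimension $d$ is an element of dimension $d^\circ$ together with a vector $v\in V$. There are finitely many classes for the former. Fix one, write it as a sum of indecomposables $X_i$, and let $v_i$ be the components of $v$. If $X_i$ is planar, there are at least three lines among the subspaces $V_{X_i}(s)$. Call $v_i$ \emph{free} if $X_i$ is planar and $v_i$ lies on none of these lines.

Suppose $v_i$ and $v_j$ are free, with $i\ne j$. By the claim we may assume that there is a morphism $f\ne0$ from $V_{X_i}$ to $V_{X_j}$. We may also assume $f(v_i)\ne0$. Indeed, if $f(v_i)=0$, then $f$ maps every nonzero $V_{X_i}(s)$ onto $\im f$, so every linear map into $\im f$ is a morphism. For a suitable $\lambda$, the vector $v_j+\lambda f(v_i)$ is not free. The automorphism $1+\lambda f$ thus reduces the number of free components.

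We may therefore suppose that at most one component is free. Scaling the summands, we put the other components in a fixed finite set and the free one on a fixed affine line. Hence finitely many lines meet all orbits.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
Suppose $\tau(d)\le1$ and $\mu(d)\ge2$, with $|d|$ least among all such examples over all posets. We may assume $S=\supp d$. By Theorem~\ref{DK}, $d(0)\ge2$. Since $Q(2;1;1;1;1;1)=-1$, the width of $S$ is at most $4$.

Every maximal element $a$ lies in a four-element antichain. Otherwise Proposition~\ref{derive} gives $d'$ with $\mu(d')\ge2$ and $(d')^*\le d$. Then $|d'|\le|d|-d(a)$, and $\tau(d')\le1$ by Lemma~\ref{lift}, contrary to minimality.

By Dilworth's theorem, $S$ can be partitioned into four chains, and a four-element antichain meets each of them. So a maximal element cannot lie above the top of another chain. Thus $S$ has exactly four maximal elements. By Lemma~\ref{dual} it also has exactly four minimal elements. We shall find an isolated $z$ with $d(z)=1$, which contradicts Lemma~\ref{isolated}.

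\smallskip
\textbf{Case 1.} $d(0)\ge4$. The maximal elements support a critical dimension $c$, and the minimal elements support a critical dimension $c'$, with $c(0)=c'(0)=2$. Since $c+c'\not\le d$, some $z$ with $d(z)=1$ is both maximal and minimal.

\smallskip
\textbf{Case 2.} $d(0)\le3$. Consider the following conditions on $M\in\El_d$:
\begin{itemize}
\item $V_M(s)=V$ for some maximal $s$;
\item $V_M(s)=\sum_{t\prec s}V_M(t)$ for some $s$;
\item $V_M(s)=V_M(t)$ for two distinct minimal elements $s,t$.
\end{itemize}
In each case $V_M$ can be recovered from the representation defined by $M$ without its block of type $s$. (In the third case, add $V_M(t)$ to the subspaces indexed by the elements $\succcurlyeq s$.) By (P1) and minimality, these elements have at most one parameter. So some $M$ satisfies none of the conditions.

For this $M$, all subspaces $V_M(s)$ are nonzero and proper. If $t\prec s$, then $d(0)=3$, $V_M(s)$ is a plane, and $\sum_{u\prec s}V_M(u)$ is a line. Hence $s$ is maximal, $t$ is minimal, and $t$ is the only element below $s$. As there are four maximal and four minimal elements, $S$ consists of four mutually incomparable chains of at most two elements. They cannot all have two elements, since $Q(3;1,1;1,1;1,1;1,1)=-3$. So there is an isolated element $z$.

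Suppose $d(z)\ge2$, and let $d_1$ be obtained from $d$ by setting $d_1(z)=1$. The elements with $V_M(z)=V$ were treated above. Those with $\dim V_M(z)\le1$ have at most $\mu(d_1)$ parameters. For the others, $V_M(z)$ is the kernel of a linear form, so they have at most $\mu(\El^z_{d_1})=\mu(d_1)$ parameters by Lemma~\ref{reflect}. By minimality $\mu(d_1)\le1$, whence $\mu(d)\le1$. This is false, so $d(z)=1$.
\end{proof}

The positive assertions of part (2) follow. The bricks form an open subset of $\El_d$, and their orbits have codimension $1-Q(d)$. If there are infinitely many such orbits, then $Q(d)\le0$, so $Q(d)=0$ by (c). Conversely, let $Q(d)=0$, and let $n$ be the least value of $\dim\End M$ on $\El_d$. The orbits in a dense open subset have codimension $n$. So $n\le\mu(d)\le1$, and this subset consists of infinitely many orbits of bricks.

\section{More parameters and indecomposable representations}\label{s4}

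The remaining assertions come from one construction. Fix positive integers $m_1,\dots,m_{n-1}$. Put $m_0=m_n=0$ and $N_i=m_{i-1}+m_i$. For $1\le i\le n$ choose a poset $S_i$, and values of $d$ on it with $d(S_i)=N_i$, of one of two kinds:
\begin{itemize}
\item a \emph{hook}, which consists of a chain of $N_i-1$ elements and one element incomparable with them, called the \emph{centre}, with all values $1$;
\item a \emph{double pair} (for $N_i=4$), which consists of two incomparable elements with values $2$.
\end{itemize}
Let $S=\bigsqcup S_i$, where $S_i$ and $S_{i+1}$ are incomparable and all of $S_i$ lies below all of $S_j$ for $j\ge i+2$. Put $d(0)=\sum m_i$.

For $x\le d$ define
\[
q_i(x)=\sum_{t\pe s\text{ in }S_i}x(s)x(t),\qquad \gamma_i(x)=\tfrac12x(S_i)^2-q_i(x).
\]
On a hook, $\gamma_i(x)=\frac12x(S_i)-1$ if the centre is in $\supp x$, and $\gamma_i(x)=-\frac12x(S_i)$ otherwise. On a double pair $\{s,t\}$ we have $\gamma_i(x)=-\frac12(x(s)-x(t))^2$. Let $x_{\rm odd}$ and $x_{\rm ev}$ be the sums of the $x(S_i)$ over odd and even $i$.

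\begin{lemma}\label{local}
A tight dimension $x\le d$ is supported on at most three consecutive $S_i$, and
\[
Q(x)=\tfrac12(x(0)-x_{\rm odd})^2+\tfrac12(x(0)-x_{\rm ev})^2-\sum_i\gamma_i(x).
\]
\end{lemma}
\begin{proof}
Suppose the support contains $s\in S_i$ and $t\in S_j$ with $j\ge i+3$. Then $C_s\cup C_t=S$. By \eqref{tight} we get $2x(0)\le x(S)\le2x(0)-4$, which is absurd. On $S_i\cup S_{i+1}\cup S_{i+2}$ we have
\[
Q(x)=x(0)^2-x(0)x(S)+\sum_jq_j(x)+x(S_i)x(S_{i+2}),
\]
and this is the stated expression.
\end{proof}

Write $V=\bigoplus W_i$ with $\dim W_i=m_i$, and put $P_{(i)}=\bigoplus_{s\in S_i}P_s$. Let $\mathcal C\subseteq\El_d$ consist of the elements that restrict to isomorphisms $M_i:P_{(i)}\to W_{i-1}\oplus W_i$ for all $i$. Thus $\mathcal C\simeq\prod\GL(N_i)$.

\begin{lemma}\label{family}
The union of the orbits meeting a nonempty open subset of $\mathcal C$ has at least $1+\sum_i\gamma_i(d)$ parameters.
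\end{lemma}
\begin{proof}
Put $V_i=\bigoplus_{j\le i}W_j$. This is the image of $\bigoplus_{j\le i}P_{(j)}$ under any member of $\mathcal C$, and $S_1\cup\dots\cup S_i$ is a lower set. So a morphism $(g,h):M\to M'$ between members of $\mathcal C$ preserves every $V_i$. Let $\bar g_i$ be the map induced on $V_i/V_{i-2}=W_{i-1}\oplus W_i$, and let $h_i$ be the diagonal block of $h$ on $P_{(i)}$. Since $h$ has no component from $P_{(i)}$ to $P_{(i-1)}$,
\begin{equation}\label{blocks}
\bar g_iM_i=M_i'h_i .
\end{equation}
The tuples $(\bar g_i,h_i)_i$ lie in a vector space of dimension
\[
\sum_i\big(m_i^2+m_{i-1}m_i+q_i(d)\big)=\sum_i\big(\tfrac12N_i^2+q_i(d)\big)=\dim\mathcal C-\sum_i\gamma_i(d).
\]
For an isomorphism, $M$ and the tuple determine $M'$, and proportional tuples give the same $M'$. Now apply (P2).
\end{proof}

\begin{proof}[Proof of part {\rm(3)}]
Take $n=4$ and four hooks. By Lemma~\ref{family},
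\[
\mu(d)\ge m_1+m_2+m_3-3 .
\]

Let $x\le d$ be tight, and suppose its support meets $S_i$ with $i$ odd. Some $s\in S_i\cap\supp x$ is incomparable with at most one element of $S_i\cap\supp x$. Applying \eqref{tight} to $s$ gives $x_{\rm odd}\le x(0)$, and the inequality is strict if the centre of $S_i$ is not in the support. The same holds for even $i$. Since $x(S)\ge2x(0)$, we conclude that $x_{\rm odd}=x_{\rm ev}=x(0)$, and that the support contains the centre of every hook it meets.

Let $I$ be the set of indices of these hooks. By Lemma~\ref{local}, $1-Q(x)=1+x(0)-|I|$. The possible sets $I$ and the resulting upper bounds for this number are
\[
\begin{array}{c|c|c|c|c}
\{1,2\}&\{3,4\}&\{2,3\}&\{1,2,3\}&\{2,3,4\}\\ \hline
m_1-1&m_3-1&m_2+\min(m_1,m_3)-1&m_1+m_2-2&m_2+m_3-2
\end{array}
\]
Two members of a packing cannot share a centre. Therefore
\begin{equation}\label{tau}
\tau(d)\le\max\{m_1+m_3-2,\ m_2+\min(m_1,m_3)-1,\ m_2+\max(m_1,m_3)-2\}.
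\end{equation}
The value $m_1+m_3-2$ is attained. For the first member take $x(0)=m_1$, the hook $S_1$, and $m_1$ elements of $S_2$ including its centre. Form the second member in the same way from $S_4$ and $S_3$.

For $(m_1,m_2,m_3)=(m,2,2)$ with $m\ge3$, we get $\tau(d)=m$ and $\mu(d)\ge m+1$. For $(k,k-1,k)$ we get $\tau(d)=2k-2$ and $\mu(d)\ge3k-4$.
\end{proof}

\begin{proof}[Proof of part {\rm(4)}]
Take
\[
(m_1,\dots,m_{n-1})=(2,2,2,\,1,1,1,\,2,2,2,\,\dots,\,1,1,1,\,2,2,2)
\]
with $k$ runs of twos. Let $S_i$ be a double pair if $N_i=4$, and a hook otherwise. For $x\le d$ we have $\gamma_i(x)\le\frac12$ if $N_i=3$, and $\gamma_i(x)\le0$ otherwise, with equalities for $x=d$. There are $2k-2$ indices with $N_i=3$, and at most one among any three consecutive indices.

By Lemma~\ref{local}, every tight $x\le d$ has $Q(x)\ge-\frac12$. As $Q$ takes integer values, $Q(x)\ge0$ for all $x\le d$. Also $1+\sum\gamma_i(d)=k$. By Lemma~\ref{family} it remains to show that a general $M\in\mathcal C$ is indecomposable.

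Let $(g,h)$ be an endomorphism of $M$, and let $g_i$ be the map induced on $W_i=V_i/V_{i-1}$. The map $\bar g_i$ preserves $W_{i-1}$. By \eqref{blocks} it also preserves the subspaces of the representation of $S_i$ defined by $M_i$. These subspaces are in general position, which has the following consequences.
\begin{itemize}
\item The hooks $S_1$ and $S_n$ give two invariant lines in $W_1$ and in $W_{n-1}$ respectively.
\item If $m_{i-1}=m_i$, the two subspaces are graphs of maps $W_i\to W_{i-1}$. Their difference $\psi_i$ is an isomorphism, and $g_{i-1}\psi_i=\psi_ig_i$.
\item If $N_i=3$, the centre gives a line $\ell$, and the chain gives a line $\ell'$ in a plane $F$.

Suppose $m_{i-1}=2$. The plane $E=\ell+\ell'$ contains three invariant lines $\ell$, $\ell'$ and $E\cap W_{i-1}$, so $\bar g_i$ is scalar on it. Hence the scalar $g_i$ is an eigenvalue of $g_{i-1}$. Moreover, $g_{i-1}$ preserves the two lines $E\cap W_{i-1}$ and $F\cap W_{i-1}$.

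Suppose $m_{i-1}=1$. The plane $E=\ell+W_{i-1}$ contains three invariant lines $\ell$, $W_{i-1}$ and $E\cap F$. Hence the scalar $g_{i-1}$ is an eigenvalue of $g_i$. Moreover, $g_i$ preserves the images of $\ell$ and $\ell'$.
\end{itemize}
Along a run of twos, the $\psi_i$ identify the maps $g_i$ with one operator on a plane. It has two invariant lines coming from each end of the run. For general $\psi_i$ these four lines are distinct, so the operator is scalar. It follows that all $g_i$ equal one scalar $\lambda$. Then $g-\lambda$ is nilpotent, and by \eqref{blocks} so is $h-\lambda$. Thus $\End M$ is local.
\end{proof}

Finally, take four hooks and $(m_1,m_2,m_3)=(2,1,1)$. By \eqref{tau}, $\tau(d)\le1$, so the conditions of part (1) hold. The argument just given shows that a general member of $\mathcal C$ is indecomposable. By Lemma~\ref{family} these members form infinitely many isomorphism classes. Here $d(0)=4$, and $S$ has $8$ elements and $10$ comparable pairs, so $Q(d)=16+8+10-32=2$. This proves the last sentence of part (2) and completes the proof of the Main Theorem.

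\end{document}
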